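# The optimal dependence on variance in stochastic online scheduling on unrelated machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We schedule stochastic, nonpreemptive jobs that arrive over time on unrelated machines, minimizing the expected total weighted completion time. All previous guarantees are linear in a bound Δ on the squared coefficients of variation. We give a deterministic online policy with competitive ratio O(Δ/log Δ), and prove that no online policy, even a randomized one, does asymptotically better. The policy does not run in polynomial time. This is unavoidable: we show that even the offline problem is NP-hard to approximate within Ω(Δ). We also improve the known guarantees of deterministic polynomial-time greedy policies for every Δ.

## 1. Introduction

### Model

We use the online-time model of [1, 2]. Each job $j$ in a finite set $J$ has a weight $w_j>0$, a release date $r_j\ge0$, and a random processing time $P_{ij}\ge0$ on machine $i$. As in [1], processing times are discrete and are independent for distinct jobs. Write $p_{ij}=\mathbb E P_{ij}>0$, where $p_{ij}=\infty$ marks a forbidden pair. Every allowed pair satisfies $\operatorname{Var}P_{ij}\le\Delta p_{ij}^2$.

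Jobs cannot be preempted, and a processing time is learned only on completion. A job of length zero completes at once, and further decisions may follow at the same instant. An online policy learns of job $j$, with its weight and distributions, at time $r_j$.

The cost of a policy is $\mathbb E\sum_jw_jC_j$. The benchmark OPT is the infimum cost of non-anticipatory policies that know all jobs and distributions in advance. A policy has *immediate dispatch* if it assigns each job to a machine irrevocably at its release.

### Previous results

Gupta, Moseley, Uetz and Xie [1] gave a deterministic policy with ratio $(7.216+3.608\Delta)h(\Delta)$, where
$$h(\Delta)=1+\tfrac12\sqrt\Delta\quad(\Delta\le1),\qquad h(\Delta)=1+\tfrac{\Delta}{\Delta+1}\quad(\Delta\ge1).$$
Jäger [3] obtained $(3+\sqrt5)(2+\Delta)$ deterministically and $8+4\Delta$ with randomization, with somewhat smaller constants when Δ is known. These policies run in polynomial time and have immediate dispatch.

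Offline, Skutella, Sviridenko and Uetz [4] obtained $2+\Delta+\varepsilon$. They also showed that fixed-assignment policies, and hence immediate-dispatch policies, lose a factor Ω(Δ).

To our knowledge, better dependence on Δ was known only for identical machines without release dates. There, von Aspern, Schulz and Vairo [5] recently proved an $O(\sqrt\Delta)$ bound, and there are bounds independent of Δ for unit weights [6, 7]. Known hardness results are APX-hardness for deterministic jobs [8] and #P-hardness of exact computation [7, 9].

The authors of [1] ask whether guarantees independent of Δ are possible. They also ask for inapproximability results that separate stochastic from deterministic scheduling.

### New results

**Theorem 1.** For every $\Delta\ge2$ there is a deterministic online policy with competitive ratio $O(\Delta/\log\Delta)$. The implied constant is absolute.

**Theorem 2.** Let $\Delta\ge3$ and $d=\lfloor1+\Delta\rfloor$. Every online policy has competitive ratio at least $d/(8\lceil\log_2d\rceil)$, even if it is randomized, adaptive and computationally unbounded.

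So **the optimal competitive ratio is Θ(Δ/log Δ)**. The policy of Theorem 1 is given the bound Δ. It has neither immediate dispatch nor polynomial running time. Giving up the first property is necessary by [4], and giving up the second is necessary by the next theorem.

**Theorem 3.** There is an absolute $c_0>0$ such that, for every sufficiently large fixed Δ, it is NP-hard to approximate OPT within a factor $c_0\Delta$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time policy has guarantee $c_0\Delta$, even offline and with randomization. This holds for unit weights, no release dates, and processing times in $\{0,1\}$.

Theorems 2 and 3 answer the two questions of [1] for unrelated machines. The constant in Theorem 1 is large, so that improvement is asymptotic. Our last theorem improves the main theorem of [1] for every Δ within its own class of policies.

**Theorem 4.** There are deterministic polynomial-time immediate-dispatch policies, using only the means $p_{ij}$, with competitive ratios

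- (a) $(7+2\Delta)h(\Delta)$;
- (b) $(1+1/s)\,(4+\max\{s,2\Delta\})$, for any chosen $s>0$.

With $s=2$, part (b) gives $\max\{9,6+3\Delta\}$ without knowledge of Δ. This is below Jäger's deterministic bound for all Δ, and below his randomized bound $8+4\Delta$ for $\Delta>1/4$. For known $\Delta\ge1$, the choice $s=2\Delta$ gives $2\Delta+5+2/\Delta$. For deterministic jobs without immediate dispatch, smaller constants are known [10, 11], and we do not improve them.

### Techniques taken from earlier work

Geometric phases and random thresholds come from [10, 12]. Following an offline solution of a truncated objective appears in [11]. The second-moment argument in Lemma 5 goes back to [13]. Identity (1) uses the inner product of [14], which is applied to greedy assignment in [15]. Feeding a queue from a virtual preemptive schedule comes from [3, 16, 17]. Large batches of Bernoulli jobs are used for lower bounds in [4].

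## 2. Preliminaries

Put $D=1+\Delta$, so that $\mathbb EP_{ij}^2\le Dp_{ij}^2$. Under a given policy, let $i(j)$ and $S_j$ be the machine and start time of $j$, and set
$$t_j=S_j+p_{i(j)j}.$$
Given everything observed when a job is started, its processing time still has its prior law. We use this throughout. In particular, $\mathbb EC_j=\mathbb Et_j$.

In this section we fix a machine and drop its index. *Smith order* is the order of non-increasing $w_j/p_j$, with ties broken by index. For a set $\mathcal A$ of jobs, let $N_j$ be the total mean of the jobs of $\mathcal A$ up to and including $j$ in Smith order. For $\rho>0$ let
$$\Lambda(\rho)=\sum_{j\in\mathcal A:\ w_j/p_j\ge\rho}p_j .$$
Expanding the square gives
$$\sum_{j\in\mathcal A}w_jN_j=\frac12\int_0^\infty\Lambda(\rho)^2\,d\rho+\frac12\sum_{j\in\mathcal A}w_jp_j.\tag{1}$$

**Lemma 5.** Under any policy, let $\mathcal A$ be a set of jobs started on the machine, where membership of a job is decided when it starts. Then

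- (a) $\int_0^\infty(\mathbb E\Lambda(\rho))^2d\rho\le\mathbb E\sum_{j\in\mathcal A}w_j(2S_j+Dp_j)$;
- (b) $\mathbb E\sum_{j\in\mathcal A}w_jN_j\le2D\,\mathbb E\sum_{j\in\mathcal A}w_jt_j$.

*Proof.* Fix $\rho$. Let sums range over the jobs counted in $\Lambda=\Lambda(\rho)$, and put $\tilde\Lambda=\sum P_j$. The jobs started before $j$ on the machine have total length at most $S_j$. Hence $\tilde\Lambda^2\le\sum(2S_jP_j+P_j^2)$, and
$$\mathbb E\tilde\Lambda^2\le\mathbb E\sum p_j(2S_j+Dp_j).$$

Taken in order of starting, the terms of $\tilde\Lambda-\Lambda$ are martingale differences. So $\tilde\Lambda-\Lambda$ has mean zero and second moment at most $\Delta\,\mathbb E\sum p_j^2$. It follows that $(\mathbb E\Lambda)^2\le\mathbb E\tilde\Lambda^2$, and that
$$\mathbb E\Lambda^2\le2\mathbb E\tilde\Lambda^2+2\mathbb E(\tilde\Lambda-\Lambda)^2\le\mathbb E\sum p_j\bigl(4S_j+(4D-2)p_j\bigr).$$
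Integrating over $\rho$ turns the leading factor $p_j$ into $w_j$. This proves (a), and together with (1) it proves (b). ∎

Call job $j$ *$T$-risky* on the machine if $\Pr[P_j>T]\ge1/(4D)$, and *$T$-safe* otherwise.

**Lemma 6.** Under any policy, consider the jobs started on the machine during a fixed interval of length $T$. The expected number of $T$-risky ones is at most $4D$. The expected total mean of the $T$-safe ones is at most $4T$.

*Proof.* At most one of these jobs has $P_j>T$, which gives the first claim. Those with $P_j\le T$ have total length at most $2T$. For a safe job, Cauchy–Schwarz gives $\mathbb E[P_j\mathbf 1\{P_j>T\}]\le p_j/2$, so $\mathbb E[P_j\mathbf 1\{P_j\le T\}]\ge p_j/2$. The second claim follows. ∎

## 3. Proof of Theorem 1

The idea is to follow an offline policy up to a cut $T$ and then restart at time $DT$. Suppose $T$ is log-uniform in a window of ratio $D^{1/5}$. Then postponing jobs to the restart costs a factor $O(D/\log D)$, and each machine is still busy at the restart with probability $O(1/\log D)$. Busy machines cannot be used adaptively, which costs a factor $O(D)$ on those machines only. Looking one phase ahead removes the randomness.

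### 3.1 Scales and reference policies

By Theorem 4 we may assume $D\ge e^{50}$. Put
$$g=D^{1/5},\qquad\lambda=\ln g\ge10,\qquad a_k=g^{2k},\qquad b_k=g^{2k+1}.$$

The policy idles until time $\min_j(r_j+\min_ip_{ij})>0$. It can recognize this time online, and it takes it as the unit of time. Then $t_j\ge1$ under every policy, so $w(J)\le\mathrm{OPT}$.

For $k\ge0$ let $J_k=\{j:r_j\le b_k\}$, and let $\varphi_k(t)$ be the length of $[0,t]\cap[a_{k-1},b_k]$. Each point lies in at most two of these intervals, so $\sum_k\varphi_k(t)\le2t$. Set $\epsilon_k=2^{-k}w(J_0)>0$.

Fix an offline policy $\pi_k$ for the jobs $J_k$, depending only on their data, that minimizes $\mathbb E\sum_{j\in J_k}w_j\varphi_k(t_j)$ up to an additive $\epsilon_k$. Under $\pi_k$, put $t_j=\infty$ for $j\notin J_k$. Define the constants
$$\Phi_k=\mathbb E_{\pi_k}\sum_{j\in J}w_j\varphi_k(t_j),\qquad x^k_{ij}=\Pr\nolimits_{\pi_k}[i(j)=i],\qquad y^k_i=\mathbb E_{\pi_k}\sum_{j\in J_k:\ i(j)=i}w_j\varphi_k(t_j),$$
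with $x^k_{ij}=0$ for $j\notin J_k$. Thus $\sum_ix_{ij}^k\le1$ and $\sum_iy_i^k\le\Phi_k$.

Any policy for $J$ induces one for $J_k$, by simulating the other jobs with independent samples. Also, a job outside $J_k$ has $\varphi_k(t_j)=\varphi_k(\infty)$ under every policy. So $\Phi_k\le\epsilon_k+\mathbb E\sum_jw_j\varphi_k(t_j)$ for every policy for $J$. Summing over $k$ gives
$$\sum_{k\ge0}\Phi_k\le4\,\mathrm{OPT}.\tag{2}$$

### 3.2 The policy

Phase $k\ge0$ begins at time $\tau_k$, where $\tau_0=Da_{-1}$. At that time the policy chooses a cut $T_k\in[a_k,b_k]$ and sets $\tau_{k+1}=DT_k$. For any such choices,
$$b_{k+1}=Da_{k-1}\le\tau_k\le g^3b_k,\qquad\tau_{k+1}\ge g\tau_k,\qquad T_k\le\tau_k/g^2.\tag{3}$$
In particular, $J_{k+1}$ and the numbers $y_i^{k+1}$ are known at time $\tau_k$.

A job is *dispatched* when it is started or placed in a machine's queue. Machines serve their queues first-in-first-out without idling. We use the following notation at time $\tau_k$.

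- $\mathcal H_k$ is the observed history.
- $R_k$ is the set of jobs not yet dispatched, including unreleased jobs.
- $B_i^k$ is the actual remaining work on machine $i$.

Machine $i$ is *blocked* in phase $k$ if $B_i^k>0$, and *free* otherwise. The policy sees which machines are blocked and knows the conditional law of $B_i^k$.

A **plan** for phase $k$ consists of a cut $T\in[a_k,b_k]$ and a deterministic non-anticipatory rule. The rule dispatches some jobs of $R_k\cap J_k$, using only pairs with $p_{ij}\le T$, in two ways.

- **(P1)** During $[\tau_k,\tau_k+T]$ it starts jobs on free machines.
- **(P2)** At time $\tau_k+T$ it appends to the queue of each blocked machine a list of jobs of total mean at most $DT$.

The rule sees only $\mathcal H_k$ and the progress of the jobs it starts in (P1).

For a job $j$ queued in (P2), let $L_j$ be the total mean of its list up to and including $j$. Define the *overhang* $O_i^k$ as follows. On a blocked machine, it is the total processing time of the new list. On a free machine, it is the full processing time of the job still running at time $\tau_k+T$, or $0$ if there is none. Put
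$$Q_k=\sum_{j\text{ queued in phase }k}w_j\bigl(B^k_{i(j)}+L_j\bigr),\qquad A_{k+1}=DT\cdot w(R_{k+1}\cap J_{k+1}),\qquad Y_{k+1}=\sum_iy_i^{k+1}\frac{O_i^k}{T}.$$
These measure the cost of queueing, the cost of postponing, and the obstruction caused to the next phase.

> **Policy.** At time $\tau_k$, execute a plan that minimizes
> $$\mathbb E\,[\,Q_k+10A_{k+1}+8Y_{k+1}\mid\mathcal H_k\,]$$
> up to an additive $\epsilon_k$.

This objective depends only on information available at time $\tau_k$. So the policy is online and deterministic. Since processing times are discrete, there are countably many histories, and no measurability issue arises.

The analysis uses three more quantities:
$$W_k=\tau_k\,w(R_k),\qquad X_k=D\sum_{i\text{ blocked in phase }k}y_i^k,\qquad Z_k=\sum_{j\in R_k}w_j\sum_ix^k_{ij}B_i^k .$$

### 3.3 A good plan exists

**Lemma 7.** The policy satisfies
$$\mathbb E[Q_k+10A_{k+1}+8Y_{k+1}]\le\mathbb E[4W_k+4X_k+Z_k]+\frac D\lambda(10\Phi_k+64\Phi_{k+1})+\epsilon_k.$$

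*Proof.* Condition on $\mathcal H_k$ throughout. It suffices to bound the objective for a random mixture of plans, which we now describe.

Draw $T$ with density $1/(\lambda T)$ on $[a_k,b_k]$. Simulate $\pi_k$, with simulated time $s$ corresponding to real time $\tau_k+s$. In this proof, $t_j$ refers to the simulation.

When the simulation starts $j$ on $i$, call $j$ *selected* if $j\in R_k$ and $t_j\le T$. If $j$ is selected and $i$ is free, really start $j$ on $i$ and use its real processing time in the simulation. In every other case, give the simulation an independent sample of $P_{ij}$. At time $\tau_k+T$, sort the selected jobs of each blocked machine in Smith order, and queue the longest prefix of total mean at most $DT$.

For fixed $T$ and fixed samples this is a plan. For the analysis, continue the simulation to its end. Every processing time it uses is fresh. So the simulated run has the law of $\pi_k$, and it is independent of $T$ and of the $B_i^k$.

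Let $\mathcal A_i$ be the set of jobs of $R_k$ that the simulation puts on $i$ with $t_j\le b_k$. It contains all jobs selected on $i$. Define $N_j$ with respect to $\mathcal A_i$, and let
$$\mathcal N=\sum_{i\text{ blocked}}\ \sum_{j\in\mathcal A_i}w_jN_j.$$
For $t\le b_k$ we have $t\le a_{k-1}+\varphi_k(t)$. Lemma 5(b) and (3) therefore give
$$\mathbb E\mathcal N\le2Da_{k-1}w(R_k)+2D\sum_{i\text{ blocked}}y_i^k\le2W_k+2X_k.\tag{4}$$

*Queueing.* A queued job has $L_j\le N_j$. By independence of the run and the backlogs,
$$\mathbb EQ_k\le\mathbb EZ_k+\mathbb E\mathcal N.$$

*Postponing.* A job in $R_{k+1}$ either has $t_j>T$, or was cut off a list and so has $N_j>DT$. Integrating over $T$ gives
$$\mathbb E_T[DT\,\mathbf 1\{T<t_j\}]\le\frac D\lambda\varphi_k(t_j),\qquad\mathbb E_T[DT\,\mathbf 1\{DT<N_j\}]\le\frac{N_j}\lambda.$$
Hence $\mathbb EA_{k+1}\le(D\Phi_k+\mathbb E\mathcal N)/\lambda$.

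*Overhang.* The overhang $O_i^k$ is at most the total processing time dispatched to $i$ in this phase. Thus
$$\mathbb E\frac{O_i^k}T\le\mathbb E\sum_{j\in\mathcal A_i}\frac{p_{ij}}T\mathbf 1\{T\ge t_j\}\le\frac1\lambda\,\mathbb E\sum_{j\in\mathcal A_i}\frac{p_{ij}}{\max\{a_k,t_j\}}.$$
Bound a summand by $1$ if the job is $b_k$-risky, and by $p_{ij}/a_k$ if it is $b_k$-safe. Lemma 6, applied to $\pi_k$ on $[0,b_k]$, bounds the right side by $(4D+4g)/\lambda\le8D/\lambda$. Hence $\mathbb EY_{k+1}\le8D\Phi_{k+1}/\lambda$.

Add the three estimates with weights $1$, $10$ and $8$. Then use (4) and $1+10/\lambda\le2$. ∎

### 3.4 Controlling the backlog

A job may be postponed precisely because some machine received a long job. So postponement and backlog are correlated. The next lemma controls this correlation for every plan, including the one the policy chooses.

**Lemma 8.** Let $F$ be an event determined by $\mathcal H_l$ and by what the plan sees in phase $l$. Then for every machine $i$,
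$$\mathbb E[\mathbf 1_F\,(O_i^l)^2\mid\mathcal H_l]\le4\tau_{l+1}\bigl(\tau_{l+1}\Pr[F\mid\mathcal H_l]+T_l\bigr).$$

*Proof.* Condition on $\mathcal H_l$. This fixes $T=T_l$ and $\tau_{l+1}=DT$.

Suppose $i$ is blocked. Given what the plan sees, the list is fixed and its processing times are fresh. Each of its jobs has mean at most $T$, and their total mean is at most $DT$. So the conditional second moment of $O_i^l$ is at most $(DT)^2+\Delta T\cdot DT\le2(DT)^2$.

Suppose $i$ is free. By Lemma 6, the $T$-safe jobs started on $i$ satisfy
$$\mathbb E\sum P_{ij}^2\le DT\cdot\mathbb E\sum p_{ij}\le4DT^2.$$
This accounts for the second term of the bound.

It remains to consider the case that the job $j$ running at time $\tau_l+T$ is $T$-risky. It has run for some time $s\le T$. Given what the plan has seen, its second moment is
$$\mathbb E[P_{ij}^2\mid P_{ij}>s]\le\frac{Dp_{ij}^2}{\Pr[P_{ij}>T]}\le4(DT)^2.$$
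Multiplying by $\mathbf 1_F$ and taking expectations gives the first term. ∎

**Lemma 9.** Put $Y_0=0$. For all $k,K\ge0$,
$$\mathbb EX_k\le2\,\mathbb EY_k+\frac D\lambda\Phi_k,\qquad\sum_{k\le K}\mathbb EZ_k\le5\sum_{k\le K}\mathbb EW_k.$$

*Proof.* By (3), all dispatching in phases before $k$ ends by time $\tau_k/2$. At that time machine $i$ has at most $\sum_{l<k}O_i^l$ work left, and it does not idle while work remains. Therefore
$$B_i^k\le\Bigl(\sum_{l<k}O_i^l-\frac{\tau_k}2\Bigr)^+.\tag{5}$$

For the first claim, (5) gives $\mathbf 1\{i\text{ blocked}\}\le2\sum_{l<k}O_i^l/\tau_k$. In the resulting bound on $X_k$, the terms with $l=k-1$ sum to $2Y_k$.

Lemma 8 with $F$ the sure event gives $\mathbb E[O_i^l/\tau_{l+1}]\le3$. Since $\tau_k\ge g^{k-1-l}\tau_{l+1}$, the terms with $l\le k-2$ contribute at most $6D\Phi_k/(g-1)\le D\Phi_k/\lambda$ in expectation.

For the second claim, apply $(x-c)^+\le x^2/(4c)$ and then Cauchy–Schwarz to (5):
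$$B_i^k\le\frac1{2\tau_k}\sum_{l<k}2^{k-l}(O_i^l)^2\le\sum_{l<k}\Bigl(\frac2g\Bigr)^{k-1-l}\frac{(O_i^l)^2}{\tau_{l+1}}.$$
For $l<k$ we have $R_k\subseteq R_{l+1}\subseteq R_l$. Apply Lemma 8 with $F=\{j\in R_{l+1}\}$ on the histories where $j\in R_l$. For all $i$ and $j$ this gives
$$\mathbb E\Bigl[\mathbf 1\{j\in R_k\}\frac{(O_i^l)^2}{\tau_{l+1}}\Bigr]\le4\,\mathbb E\bigl[\tau_{l+1}\mathbf 1\{j\in R_{l+1}\}+T_l\mathbf 1\{j\in R_l\}\bigr].$$
Multiply by the constants $w_jx_{ij}^k$, sum over $i$ and $j$, and use $T_l\le\tau_l/g^2$:
$$\mathbb EZ_k\le4\sum_{l<k}(2/g)^{k-1-l}\,\mathbb E[W_{l+1}+g^{-2}W_l].$$
Summing over $k\le K$ proves the claim, since $4(1+g^{-2})/(1-2/g)\le5$. ∎

### 3.5 Summing over the phases

We have $W_0=g^3w(J)$, and (3) gives $W_k\le A_k+g^3b_k\,w(J\setminus J_k)$ for $k\ge1$. For each job $j$, the $b_k$ smaller than $r_j$ sum to at most $2r_j$. Hence
$$\sum_{k=0}^KW_k\le\sum_{k=1}^KA_k+3g^3\,\mathrm{OPT}.\tag{6}$$

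Sum Lemma 7 over $k=0,\dots,K$. Using Lemma 9, (2), (6) and $g^3\le D/\lambda$, we get
$$\sum_{k=0}^K\mathbb EQ_k+10\sum_{k=1}^{K+1}\mathbb EA_k+8\sum_{k=1}^{K+1}\mathbb EY_k\le9\sum_{k=1}^K\mathbb EA_k+8\sum_{k=1}^K\mathbb EY_k+O(D/\lambda)\,\mathrm{OPT}.$$
All terms are finite. Cancel, let $K\to\infty$, and use (6) again:
$$\sum_{k\ge0}\mathbb E[Q_k+W_k]=O(D/\lambda)\,\mathrm{OPT}.$$
In particular, every job is dispatched almost surely.

A job started by (P1) in phase $k$ has $t_j\le\tau_k+2T_k\le2\tau_k$. A job queued in phase $k$ completes by time $\tau_k+T_k+B^k_{i(j)}$ plus the length of its list up to and including itself. That length has conditional mean $L_j$. So the cost of the policy is at most
$$\sum_{k\ge0}\mathbb E[2W_k+Q_k]=O(D/\log D)\,\mathrm{OPT}.\qquad∎$$

## 4. Proof of Theorem 2

Let $H=\lceil\log_2d\rceil-2\ge0$. Let $m$ be large and put $n=dm$. For each side $\sigma\in\{+,-\}$ there are groups $G_0^\sigma,\dots,G_H^\sigma$ of $m$ machines each.

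A *batch of level $\ell$* consists of $n$ jobs of weight $2^{-\ell}$. On an allowed machine, such a job is *long*, of length $d2^\ell$, with probability $1/d$. Otherwise it has length $0$. Its mean is $2^\ell$, and its squared coefficient of variation is $d-1\le\Delta$.

The instance has the following batches.

- A root batch of level $0$, released at time $0$ and allowed on $G_0^+\cup G_0^-$.
- For each $\sigma$ and $1\le\ell\le H$, a batch of level $\ell$, released at time $0$ and allowed on $G_{\ell-1}^\sigma\cup G_\ell^\sigma$.
- A final batch of level $H+1$, released at time $d/2$ and allowed only on $G_H^{\sigma^*}$. The side $\sigma^*$ is chosen below.

**Offline cost.** Give each batch its own group. On side $\sigma^*$, level $\ell$ uses $G_{\ell-1}^{\sigma^*}$ for $1\le\ell\le H+1$. The root uses $G_0^{-\sigma^*}$, and on side $-\sigma^*$ level $\ell$ uses $G_\ell^{-\sigma^*}$. List-schedule each batch from its release.

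The $s$-th job of a batch has weighted waiting time $d\lfloor K_s/m\rfloor$, where $K_s\sim\mathrm{Bin}(s-1,1/d)$. We always have $\mathbb E\lfloor K_s/m\rfloor\le1$. For $s\le(1-\varepsilon)n$,
$$\mathbb E\lfloor K_s/m\rfloor\le\frac{\mathbb E|K_s-\mathbb EK_s|}{\varepsilon m}\le\frac1{\varepsilon\sqrt m}.$$
So waiting costs $o(n)$ in total as $m\to\infty$.

Processing costs $n$ for each of the $2H+2$ batches. The release date of the final batch costs $nd/2^{H+2}\le n$. Thus $\mathrm{OPT}\le(2H+3+o(1))n$.

**Online cost.** Call a job of level $\ell$ *on time* if it starts before time $d2^{\ell-1}$. Every other job costs at least $d/2$.

On a machine of $G_\ell^\sigma$, all on-time jobs start before time $d2^\ell$, and all long jobs last at least $d2^\ell$. So at most one on-time job on this machine is long. Each started job is long with probability $1/d$. Hence each group receives at most $dm=n$ on-time jobs in expectation.

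Before time $d/2$, the behavior of the policy does not depend on $\sigma^*$. So we can fix $\sigma^*$ in advance such that $G_0^{-\sigma^*}$ receives at most $n/2$ on-time root jobs in expectation.

The root batch and the $H+1$ batches of side $\sigma^*$ contain $(H+2)n$ jobs. In expectation at most $(H+1)n+n/2$ of them are on time. The policy therefore pays at least $nd/4$. Since $2H+3<2\lceil\log_2d\rceil$, the theorem follows for large $m$. ∎

## 5. Proof of Theorem 3

We use the gap hardness of Max-Cut on cubic graphs [18]. There is a rational $\gamma\in(0,1)$ for which the following is NP-hard. Given a cubic graph with vertex set $V$ and $m$ edges, and an integer $c\le m$, distinguish between

- YES: some cut has at least $c$ edges;
- NO: every cut has at most $c-\gamma m$ edges.

By taking disjoint copies, we may assume that $m$ is as large as we wish.

The reduction first creates a small gap in the amount of work that certain gadget machines can absorb. A pool of further machines has just enough capacity for the remainder in the YES case. In the NO case, a constant fraction of all jobs must wait.

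### 5.1 Construction

Fix the absolute constants
$$k=\lceil90/\gamma\rceil^2,\qquad\eta=1/\lceil80/\gamma\rceil,\qquad\kappa=8/\eta^2,\qquad\delta=\eta\gamma k/120.$$
For large Δ, choose a multiple $d$ of $3k/\eta$ with $\max\{\kappa,\Delta/2\}\le d\le\Delta$. Put
$$q=1/d,\qquad n_1=(1+\eta)d,\qquad n_2=\eta d/(3k).$$

All jobs have weight $1$ and release date $0$. Each has length $1$ (*long*) or $0$.

- For each $v\in V$ and $s\in[k]$ there is a *gadget* with two machines, $(v,s,0)$ and $(v,s,1)$. It has $n_1$ *vertex jobs*, allowed on these two machines.
- For each edge $uv$, all $s,s'\in[k]$ and each $b\in\{0,1\}$, there is a *bundle* of $n_2$ *edge jobs*, allowed on $(u,s,b)$ and $(v,s',b)$.
- There is a *pool* of $M$ further machines, allowed for all jobs. We fix $M$ below.

On a gadget machine, every allowed job is long with probability $q$. In the pool, a vertex job is long with probability $\kappa q$ and an edge job with probability $q$. Call this pool probability the *demand* of the job. All squared coefficients of variation are at most $d-1$. The number of jobs is $n\le3kdm$.

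Call a job *local* if it starts on a gadget machine before time $1$. A machine *dies* when a long job starts on it. It can then start nothing else before time $1$.

### 5.2 Selections

In each gadget, sample $n_1$ coins in advance, and let the $t$-th vertex job started there use the $t$-th coin. This does not change the law of any policy. Let $K$ be the number of long outcomes among the first $d$ coins, capped at $2$. These variables are independent across gadgets, and
$$\xi:=\Pr[K=1]=(1-1/d)^{d-1}\ge1/3.$$

A *selection* picks $2-K$ machines from each gadget. It *covers* a bundle if it contains one of the bundle's two gadget machines.

Two adjacent gadgets with values $K,K'$ share two bundles. The number of these that are covered equals a base value plus a possible bonus.

- The base value is $2$ if $\min\{K,K'\}=0$, is $0$ if $K=K'=2$, and is $1$ otherwise.
- The bonus is $1$ if $K=K'=1$ and the two selected machines have different bits $b$.

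Let $\psi$ be the expected base value, and put
$$\Gamma=k^2(\psi m+\xi^2c)\le2k^2m.$$

In the YES case, fix a cut $\sigma:V\to\{0,1\}$ with at least $c$ edges. Selecting machine $(v,s,\sigma(v))$ whenever $K=1$ covers at least $\Gamma$ bundles in expectation.

In the NO case, consider any selection. Let $\nu_v$ be the number of gadgets of $v$ with $K=1$, and let $z_v\in[0,1]$ be the fraction of them that select bit $1$. The total bonus is
$$\sum_{uv}\nu_u\nu_v\bigl(z_u(1-z_v)+z_v(1-z_u)\bigr)\le\xi^2k^2(c-\gamma m)+\sum_{uv}|\nu_u\nu_v-\xi^2k^2|,$$
because the bracketed terms sum to the expected size of a random cut. Since $\mathbb E|\nu_v-\xi k|\le\sqrt k/2$, each term of the last sum has mean at most $k^{3/2}\le\gamma k^2/90$. Using $\xi^2\ge1/9$, we obtain in the NO case
$$\mathbb E\bigl[\max_{\text{selections}}\#\text{covered bundles}\bigr]\le\Gamma-\gamma k^2m/10.\tag{7}$$

### 5.3 The gap in local demand

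Let $f(r,a)=\mathbb E\min\{\mathrm{Bin}(r,q),a\}$, and put
$$U=\kappa k|V|f(n_1,2)+qn_2\bigl(\Gamma-\gamma k^2m/20\bigr).$$

**Lemma 10.** In the YES case, some policy has expected local demand at least $U$. In the NO case, every policy has expected local demand at most $U-2\delta m$.

*Proof.* **YES.** Everything happens at time $0$. In each gadget of $v$, run vertex jobs on the machine with bit $1-\sigma(v)$ until it dies, and then on the other machine until it dies. Stop earlier if the jobs run out. The expected demand started is $\kappa$ times the expected number of deaths, which is $\kappa f(n_1,2)$ per gadget.

All values $K$ are now known. Take the selection given by $\sigma$. Send each covered bundle to the first selected one of its two machines, and run its jobs there as long as that machine is alive.

A selected machine survives the first $d$ vertex jobs of its gadget. Given all values $K$, it dies afterwards with probability at most $q(\eta d+3kn_2)=2\eta$. So the expected number of local edge jobs is at least
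$$(1-2\eta)n_2\Gamma\ge n_2(\Gamma-\gamma k^2m/20).$$

**NO.** Call a local edge job *premature* if it starts in a gadget where fewer than $d$ vertex jobs have been started.

Give each gadget the potential $\kappa f(r,a)$. Here $r$ is $n_1$ minus the number of vertex jobs started on its machines, and $a$ is the number of its live machines. For $r,a\ge1$,
$$f(r,a)=q+qf(r-1,a-1)+(1-q)f(r-1,a).$$
So starting a local vertex job lowers the potential by $\kappa q$ in expectation, which equals its demand.

Starting a local edge job lowers the potential in expectation by $\kappa q\Pr[\mathrm{Bin}(r,q)\ge a]\ge0$. If the job is premature, then $r>\eta d$ and
$$\Pr[\mathrm{Bin}(r,q)\ge a]\ge\binom{\eta d}2q^2(1-q)^{\eta d}\ge\frac{\eta^2}4(1-\eta)\ge\frac1\kappa.$$
The decrease is then at least the job's demand $q$. Hence local vertex jobs and premature edge jobs together have expected demand at most the initial potential, $\kappa k|V|f(n_1,2)$.

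Once $d$ vertex jobs have started in a gadget before time $1$, at least $K$ of its machines are dead. So the machines that host the remaining local edge jobs lie in a selection. By (7), these jobs have expected demand at most $qn_2(\Gamma-\gamma k^2m/10)$. Finally, $qn_2\gamma k^2m/20=2\delta m$. ∎

### 5.4 The pool

Let $M_0$ be the total demand of all jobs minus $U$. It is nonnegative, since $f(n_1,2)\le qn_1$ and $\Gamma\le2k^2m$. Set $M=\lfloor M_0+\delta m\rfloor$. The instance is computable in polynomial time.

**NO case.** The expected demand started on one pool machine before time $1$ equals the probability that it dies before time $1$. So the pool absorbs expected demand at most $M$ before time $1$. By Lemma 10, the jobs not started before time $1$ have expected demand at least $\delta m$. Each job has demand at most $\kappa/d$. Therefore every policy satisfies
$$\text{cost}\ \ge\ \mathbb E\,\#\{j:S_j\ge1\}\ \ge\ \delta dm/\kappa.\tag{8}$$

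**YES case.** Run the policy of Lemma 10, and list-schedule all remaining jobs on the pool from time $0$. Let $L$ be the number of long jobs in the pool. Then $\mathbb EL\le M_0$.

The variable $L$ is a function of $O_d(m)$ independent coins: the vertex coins, one gadget coin per edge job, and one pool coin per job. Changing one coin affects only a single pool job, or jobs allowed on one gadget and its adjacent gadgets. So it changes $L$ by $O_d(1)$.

The Efron–Stein inequality gives $\operatorname{Var}L=O_d(m)$, and Chebyshev's inequality gives $\Pr[L\ge M]=O_d(1/m)$. If $L<M$, all jobs start at time $0$. In any case, all start by time $n/M=O_d(1)$. Thus, for large $m$,
$$\mathrm{OPT}\le n\kappa q+O_d(1)\le4k\kappa m.$$

The ratio between the two cases is at least $\delta d/(4k\kappa^2)=\Omega(\Delta)$. This proves NP-hardness.

Finally, suppose a polynomial-time policy has guarantee $c_0\Delta$, with $c_0$ small enough. In the YES case, its value of $\mathbb E\#\{j:S_j\ge1\}$ is at most half the bound in (8). This count lies in $[0,n]$, so polynomially many simulations distinguish the two cases with high probability. Hence $\mathrm{NP}\subseteq\mathrm{BPP}$. ∎

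## 6. Proof of Theorem 4

### Assignment

Fix $\theta\ge0$. On its release, assign job $j$ to a machine $i$ that minimizes
$$\sum_{k\text{ already assigned to }i}\min\{w_jp_{ik},\,w_kp_{ij}\}+(1+\theta)w_jp_{ij}.$$
The sum includes completed jobs. For $\theta=0$ this is the online-list rule of [1].

Write $p_j$ for the mean of $j$ on its machine. Define $N_j$ and $\Lambda_i$ from the final set of jobs on each machine $i$. The minima chosen by the rule sum to
$$\mathcal G=\sum_jw_j(N_j+\theta p_j).$$

Consider any comparison policy. Let $x_{ij}$ be its assignment probabilities, and write its cost as $\mathcal S+\mathcal P$, where
$$\mathcal S=\mathbb E\sum_jw_jS_j\ge\sum_jw_jr_j,\qquad\mathcal P=\sum_{i,j}x_{ij}w_jp_{ij}.$$

In $L^2(0,\infty)$ put $v_{ij}=p_{ij}\mathbf 1_{(0,\,w_j/p_{ij}]}$ and $\Lambda_i^*=\sum_jx_{ij}v_{ij}$. Then $\langle v_{ij},v_{ik}\rangle=\min\{w_jp_{ik},w_kp_{ij}\}$. Each greedy minimum is at most the $x_{ij}$-weighted average of the options. Therefore
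$$\mathcal G\le\sum_i\langle\Lambda_i,\Lambda_i^*\rangle+(1+\theta)\mathcal P\le\frac14\sum_i\|\Lambda_i\|^2+\sum_i\|\Lambda_i^*\|^2+(1+\theta)\mathcal P.$$
By (1), the first term on the right is at most $\mathcal G/2$. By Lemma 5(a), the second is at most $2\mathcal S+D\mathcal P$. Hence
$$\mathcal G\le4\mathcal S+(4+2\Delta+2\theta)\mathcal P.\tag{9}$$

### Part (a)

Take $\theta=3/2$ and sequence each machine as in [1]. That is, maintain a nominal nonpreemptive schedule with lengths $p_j$ and release dates $r_j'=\max\{r_j,p_j/2\}$. Whenever it is idle, it starts the first available job in Smith order. The real machine uses the same order and starts each job as early as possible, but not before its nominal start.

A job running in the nominal schedule at time $r_j'$ has length at most $2r_j'$, so it ends by time $3r_j'$. From then until $j$ completes, the machine runs only jobs counted in $N_j$. So the nominal completion time of $j$ is at most $3r_j+\frac32p_j+N_j$. By (9), the nominal cost is at most
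$$7\mathcal S+(7+2\Delta)\mathcal P\le(7+2\Delta)(\mathcal S+\mathcal P).$$

By induction, the real start of $j$ exceeds its nominal start by at most $\sum_k(P_k-p_k)^+$, summed over its predecessors on the machine. By [1, Appendix A], a nonnegative variable $P$ with mean $p$ and squared coefficient of variation at most Δ satisfies $\mathbb E(P-p)^+\le(h(\Delta)-1)p$. The means of the predecessors sum to at most the nominal start of $j$. So the real cost is at most $h(\Delta)$ times the nominal cost, which proves (a).

### Part (b)

Take $\theta=0$. On each machine, simulate the preemptive schedule with lengths $p_j/s$ that always runs the first available job in Smith order. When $j$ completes in the simulation, at time $V_j$, append it to the first-in-first-out queue of the real machine.

We have $V_j\le r_j+N_j/s$. The jobs appended by time $V_j$ have total mean at most $sV_j$, so $\mathbb EC_j\le(1+s)V_j$. By (9), the cost is at most
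$$(1+s)\Bigl(\mathcal S+\frac{\mathcal G}s\Bigr)\le\Bigl(1+\frac1s\Bigr)\bigl((4+s)\mathcal S+(4+2\Delta)\mathcal P\bigr).$$
This proves (b). ∎
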